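\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}~}{~$\Box$\par\medskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\W}{{\cal W}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\title{\large\bf Complete relations of the deformed $W$-superalgebra ${\cal W}_{q,t}(\mathfrak{sl}(M|N))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
T.~Kojima proved that the $W$-currents in the Ding--Feigin realization of $\W_{q,t}(\fsl(2|1))$ satisfy a closed set of quadratic relations, and later extended this to $\fsl(M|N)$. We determine all relations among these currents when $q$ and $t$ are generic in the sense that $r$ is irrational, where $q=x^{2r}$ and $t=x^{2(r-1)}$. For all $M,N\geq1$ and every Dynkin diagram, the free field realization of the algebra defined by the quadratic relations has a nonzero kernel, generated by the Fourier coefficients of one explicit current. For $\fsl(2|1)$ this current is again quadratic. We prove the corresponding result for $\fgl(M|N)$ as well.
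\end{abstract}

\section{Introduction}

Deformed $W$-algebras were first constructed from free fields, for $\fsl(2)$ by Shiraishi, Kubo, Awata and Odake \cite{SKAO} and for $\fsl(N)$ in Refs.~\cite{AKOS,FF}. In these cases finitely many currents satisfy closed quadratic relations. For $\fgl(N)$, Negu\c{t} \cite[Proposition 5.5]{N1} proved that the quadratic relations generate all relations among the currents.

Ding and Feigin \cite{DF} found free field realizations attached to the two Dynkin diagrams of $\fsl(2|1)$. From them Kojima \cite{K1} built infinitely many currents $T_1(z),T_2(z),\ldots$. He proved quadratic relations which do not depend on the diagram, and took these as the definition of $\W_{q,t}(\fsl(2|1))$. He extended the result to $\fsl(M|N)$ in Ref.~\cite{K2}. Versions with one more boson, built from the three kinds of Fock modules of quantum toroidal $\fgl_1$, are treated in Refs.~\cite{FJMV,HMNW,K3}. These works show that certain relations hold. They do not decide whether there are others.

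We settle this question for $\fsl(M|N)$ and $\fgl(M|N)$ with $M,N\geq1$, for every Dynkin diagram and every irrational $r$. The quadratic relations are never complete, and one further relation between currents completes them (Theorem \ref{thm:main}). For the two realizations of Ding and Feigin the missing relation is
\begin{equation}\label{eq:21}
f_{2,3}(x^{2r-3})\,T_3(z)T_2(x^{2r-3}z)=f_{2,3}(x^{2r-3})\,T_2(xz)T_3(x^{2r-2}z).
\end{equation}

The new relations are attached to a rectangle with $N+1$ rows and $M+1$ columns. This rectangle is familiar from the ``pit'' in MacMahon modules \cite{BFM}, and the relation for $\fgl(M|N)$ resembles the integrability condition of Ding and Miwa \cite{DM}. The main work is to prove that there are no further relations. As in Feigin and Stoyanovsky \cite{FS}, we pass to correlation functions, which here lie in the shuffle algebra \cite{FHHSY,N2}. We study them through the variety of commuting matrices, whose connection with the shuffle algebra is due to Schiffmann and Vasserot \cite{SV}. Our use of a linear slice follows Zhao \cite{Z}, and our stratification is modelled on that of Kraft and Procesi \cite{KP}.

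Section \ref{sec:2} recalls the realizations and the quadratic relations. Section \ref{sec:3} states and proves the main theorem. Section \ref{sec:4} discusses what remains open. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:2}

Throughout, $r$ is an irrational real number, $s$ is a nonzero real number, and $x$ is a complex number with $0<|x|<1$. We fix a value of $\log x$.

\subsection{Notation}

Put $p=x^2$, $t=x^{2(r-1)}$ and $q=pt$. Then $p^at^b\neq1$ for $(a,b)\in\Z^2\setminus\{0\}$. We write
\[
[n]=\frac{x^n-x^{-n}}{x-x^{-1}},\qquad c(r,x)=[r][r-1](x-x^{-1}),\qquad \delta(z)=\sum_{m\in\Z}z^m,
\]
\[
\Delta(z)=\frac{(1-x^{2r-1}z)(1-x^{1-2r}z)}{(1-xz)(1-x^{-1}z)}=\Delta(z^{-1}).
\]
For $i\leq j$ the structure functions are
\[
f_{i,j}(z)=f_{j,i}(z)=\exp\Bigl(-\sum_{m>0}\frac{[(r-1)m][rm][im][(s-j)m]}{m\,[m][sm]}(x-x^{-1})^2z^m\Bigr).
\]
Taking logarithms gives, as in Ref.~\cite{K1},
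\begin{equation}\label{eq:ff}
f_{1,j}(z)\prod_{a=1}^{j-1}\Delta(x^{2a-j}z)=\prod_{a=1}^jf_{1,1}(x^{2a-j-1}z),\qquad
f_{i,j}(z)=\prod_{a=1}^if_{1,j}(x^{2a-i-1}z).
\end{equation}
We also use
\[
\epsilon_p(u)=(1-pu)(1-p/u),\qquad \epsilon_t(u)=\frac pt(1-tu)(1-t/u),\qquad \tilde f(u)=\epsilon_p(u)f_{1,1}(u),
\]
\[
\zeta(u)=\epsilon_p(u)\Delta(u/x)=-\frac pu\,\frac{(1-pu)(1-tu)(1-u/q)}{1-u}.
\]

\subsection{Free field realization}

Fix $M,N\geq1$ and put $k=M+N$. A Dynkin diagram is specified by a {\it word} $(c_1,\ldots,c_k)$ with $M$ letters $p$ and $N$ letters $t$. Set
\[
K_i=c_1\cdots c_i,\qquad K=K_k=x^{2s_0},\qquad s_0=M+N(r-1),\qquad \mu=x^{2s}.
\]
Consider bosons $\lambda_i(m)$ $(1\leq i\leq k,\ m\neq0)$ whose nonzero commutators are, for $m>0$,
\[
[\lambda_i(m),\lambda_j(-m)]=\frac{(1-p^m)(1-t^m)(1-q^{-m})}{m(1-\mu^m)}\,C_{i,j}(m),\qquad
C_{i,j}(m)=\begin{cases}1&(i<j),\\ \dfrac{\mu^m-c_i^m}{1-c_i^m}&(i=j),\\ \mu^m&(i>j).\end{cases}
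\]
With indeterminates $u_i$, define operators on the Fock space by
\[
\Lambda_i(z)=u_i:\exp\Bigl(\sum_{m\neq0}\lambda_i(m)z^{-m}\Bigr):,\qquad
T_1(z)=\sum_{c_i=p}\Lambda_i(z)+[r-1]\sum_{c_i=t}\Lambda_i(z).
\]
Then, with expansions in $w/z$,
\begin{equation}\label{eq:wick}
\tilde f(w/z)\Lambda_i(z)\Lambda_j(w)={}:\Lambda_i(z)\Lambda_j(w):\times
\begin{cases}\zeta(w/z)&(i<j),\\ \epsilon_{c_i}(w/z)&(i=j),\\ \zeta(z/w)&(i>j).\end{cases}
\end{equation}
Subtracting consecutive rows shows that $C(m)$ is invertible if $s\neq s_0$ and has rank $k-1$ if $s=s_0$. In the latter case the elements
\[
h(m)=\sum_i(K_i^{-m}-K_{i-1}^{-m})\lambda_i(m)\qquad(m\neq0)
\]
are central. We speak of the {\it $\fgl(M|N)$ realization} if $s\neq s_0$, and of the {\it $\fsl(M|N)$ realization} if $s=s_0$ and all $h(m)$ are set to zero.

The $\fsl(M|N)$ realization is that of Ref.~\cite{K2}. The words $(p,p,t)$ and $(p,t,p)$ give Cases 2 and 3 of Ref.~\cite{K1}. In those papers the $u_i$ are exponentials of zero modes, subject only to $\sum_i\log c_i\log u_i=0$. Since $r$ is irrational, distinct monomials in them are linearly independent. Treating them as indeterminates therefore does not change the relations among the currents.

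\subsection{Quadratic relations}

The currents $T_j(z)=\sum_mT_j[m]z^{-m}$ obtained from $T_1(z)$ by fusion satisfy a quadratic relation for each pair $i\leq j$; see Refs.~\cite{K1,K2} and \cite[Theorem 2]{K3}. We need only the relations with $i=1$:
\begin{align}
&f_{1,j}(w/z)T_1(z)T_j(w)-f_{1,j}(z/w)T_j(w)T_1(z)\notag\\
&\qquad=c(r,x)\Bigl(\delta\bigl(x^{-j-1}w/z\bigr)T_{j+1}(x^{-1}w)-\delta\bigl(x^{j+1}w/z\bigr)T_{j+1}(xw)\Bigr)\qquad(j\geq1).\label{eq:R}
\end{align}
These involve infinite sums, so a completion is needed. Take the free algebra on symbols $T_j[m]$ of {\it weight} $j\geq1$ and {\it degree} $m$. Let $U_\ell$ be the span of the monomials that end in a monomial of degree at least $\ell$. Complete each component of fixed weight and degree with respect to the $U_\ell$. We denote by $\W$ the quotient by the closed ideal generated by \eqref{eq:R}. It depends on $x,r,s$ only, and the realizations above are representations of it. We abbreviate
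\[
\{T_{i_1}(z_1)\cdots T_{i_l}(z_l)\}=\prod_{a<b}f_{i_a,i_b}(z_b/z_a)\;T_{i_1}(z_1)\cdots T_{i_l}(z_l).
\]

\section{Complete relations}\label{sec:3}

In this section we state the main theorem, translate it into a statement about symmetric polynomials, and prove that statement.

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $M,N\geq1$, let $r$ be irrational, and choose any Dynkin diagram.

{\rm(1)} The kernel of the $\fgl(M|N)$ realization of $\W$ is the closed ideal generated by the Fourier coefficients of
\begin{equation}\label{eq:B}
\{T_{M+1}(z)T_{M+1}(tz)\cdots T_{M+1}(t^Nz)\}.
\end{equation}

{\rm(2)} The kernel of the $\fsl(M|N)$ realization of $\W$ is the closed ideal generated by the Fourier coefficients of
\begin{equation}\label{eq:X}
\{T_{M+1}(z)\cdots T_{M+1}(t^{N-1}z)\,T_M(x^{-1}t^Nz)\}-\{T_M(xz)\,T_{M+1}(tz)\cdots T_{M+1}(t^Nz)\}.
\end{equation}
\end{thm}

We show in Section \ref{sec:corr} that these specialized products are well defined in $\W$. For $(M,N)=(2,1)$, the vanishing of \eqref{eq:X} is the relation \eqref{eq:21}.

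\begin{cor}\label{cor}
The quadratic relations of Refs.~\cite{K1,K2} for all pairs $i\leq j$ hold in $\W$. Neither \eqref{eq:B} nor \eqref{eq:X} vanishes in $\W$. Thus the algebra defined by the quadratic relations acts faithfully in none of these realizations.
\end{cor}

\subsection{Correlation functions}\label{sec:corr}

Let $R_n$ be the ring of symmetric Laurent polynomials in $z_1,\ldots,z_n$. Let $S_n\subset R_n$ consist of those that satisfy the {\it wheel conditions}: they vanish at $(z_1,z_2,z_3)=(z,pz,qz)$ and at $(z,tz,qz)$.

The {\it string} of length $j$ with centre $z$ is $\mathrm{str}_j(z)=(b_1,\ldots,b_j)$, where $b_a=x^{2a-j-1}z$. Its {\it end factors} in a further variable $w$ are $w-b_1/p$ and $w-pb_j$. Its {\it wheel factors} are $w-qb_a$ and $w-b_a/t$ for $1\leq a<j$. An element of $S_n$ specialized to a string is divisible by its wheel factors in every remaining variable. For $i\leq j$ put
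\[
D_{1,j}(u)=\prod_{a=1}^j\epsilon_p(x^{2a-j-1}u)\prod_{a=1}^{j-1}\Delta(x^{2a-j}u),\qquad
D_{i,j}(u)=D_{j,i}(u)=\prod_{a=1}^iD_{1,j}(x^{2a-i-1}u).
\]
Then $D_{i,j}(u^{-1})=D_{i,j}(u)$. Up to a monomial, $D_{1,j}(z/w)$ is the product of all end factors and wheel factors. Finally set
\[
E(z_1,\ldots,z_n)=\prod_{a<b}\tilde f(z_b/z_a)\;T_1(z_1)\cdots T_1(z_n).
\]

\begin{lem}\label{lem:corr}
Let $\varphi$ be a continuous functional on a component of $\W$ of weight $n$. Then $F_\varphi=\varphi(E)$ belongs to $S_n$. There are nonzero constants $\gamma_i$ such that
\begin{equation}\label{eq:G}
\varphi\bigl(\{T_{i_1}(z_1)\cdots T_{i_l}(z_l)\}\bigr)=
\frac{F_\varphi(\mathrm{str}_{i_1}(z_1),\ldots,\mathrm{str}_{i_l}(z_l))}{\prod_a\gamma_{i_a}\prod_{a<b}D_{i_a,i_b}(z_b/z_a)}.
\end{equation}
In particular $F_\varphi$ determines $\varphi$.
\end{lem}
\begin{proof}
By \eqref{eq:R} with $j=1$, the series $E$ is symmetric. If $\varphi$ kills $U_\ell$, the exponents of $z_n$ in $F_\varphi$ have a lower bound depending only on $\ell$ and $n$. Being symmetric and homogeneous, $F_\varphi$ is a Laurent polynomial. Hence $E$ may be specialized.

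We show by induction that $E(\mathrm{str}_j(z))=\gamma_jT_j(z)$ with $\gamma_j\neq0$. By \eqref{eq:ff},
\[
E(w,\mathrm{str}_j(z))=\gamma_jD_{1,j}(z/w)\{T_1(w)T_j(z)\}.
\]
By \eqref{eq:R}, the two end factors clear the poles of $\{T_1(w)T_j(z)\}$. The resulting value at $w=x^{-j-1}z$ is a nonzero multiple of $T_{j+1}(x^{-1}z)$. The wheel factors do not vanish there, which completes the induction. For $j=2$, the remaining wheel factors give the wheel conditions. Formula \eqref{eq:G} now follows from \eqref{eq:ff}.
\end{proof}

The proof shows that only a finite-dimensional space of functionals kills a given $U_\ell$. So each component of $\W$ is the full linear dual of its space of continuous functionals, and any linear expression in $F_\varphi$ defines an element of $\W$. From now on we identify $\varphi$ with $F_\varphi$, allowing finite sums over degrees. Let $I^{\fgl}$ and $I^{\fsl}$ be the spaces of those $F_\varphi$ for which $\varphi$ kills the ideal generated by \eqref{eq:B} and \eqref{eq:X}, respectively.

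The shuffle product is
\[
F*F'=\sum_{A\sqcup A'}F(z_A)F'(z_{A'})\prod_{a\in A,\,b\in A'}\zeta(z_b/z_a).
\]
A {\it sector} is a tuple $\bn=(n_1,\ldots,n_k)$ of nonnegative integers with sum $n$. For $\psi\in R_\bn=\bigotimes_iR_{n_i}$ put
\begin{equation}\label{eq:Sh}
\Sh_\bn(\psi)=\sum_{\substack{A_1\sqcup\cdots\sqcup A_k\\ |A_i|=n_i}}\psi(z_{A_1};\ldots;z_{A_k})
\prod_i\prod_{\substack{a,b\in A_i\\a<b}}\epsilon_{c_i}(z_b/z_a)\prod_{i<j}\prod_{a\in A_i,\,b\in A_j}\zeta(z_b/z_a).
\end{equation}
The poles at $z_a=z_b$ cancel and every term vanishes on wheels, so $\Sh_\bn(\psi)\in S_n$. Write $P_m$ for the $m$-th power sum. Let $R'_\bn\subset R_\bn$ be the subalgebra generated by the elements
\begin{equation}\label{eq:Rprime}
\sum_i\eta_iP_m(z_{A_i})\qquad\text{with }m\neq0\text{ and }\sum_i\eta_i(K_i^m-K_{i-1}^m)=0.
\end{equation}
By \eqref{eq:wick} and the rank of $C(m)$, the matrix elements of $E$ in the two realizations span
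\[
J^{\fgl}=\sum_\bn\Sh_\bn(R_\bn),\qquad J^{\fsl}=\sum_\bn\Sh_\bn(R'_\bn).
\]
The sectors are separated by the monomials in the $u_i$. Theorem \ref{thm:main} is therefore equivalent to
\[
I^{\fgl}=J^{\fgl},\qquad I^{\fsl}=J^{\fsl}.
\]
The following lemma is a form of the standard Gordon filtration argument \cite{FHHSY,N2}. Appendix \ref{app:A} gives a proof for our parameters.

\begin{lem}\label{lem:gordon}
For the word $(p,\ldots,p)$ of length $n$ we have $\sum_\bn\Sh_\bn(R_\bn)=S_n$.
\end{lem}

A {\it shape} is a connected skew Young diagram, that is, a finite connected subset of $\Z^2$ which is convex for the product order. Given a parameter $z$, its cell $(i,j)$ is placed at $p^it^jz$, so its rows are strings. A {\it diagram} $\sigma$ is a finite family of shapes with independent parameters. The positions of its cells range over the {\it locus} of $\sigma$.

Specialize $F\in S_n$ to the rows of $\sigma$, with a separate variable for each row. The locus is then cut out by one binomial $\ell$ for each pair of consecutive rows in a shape. Let $D_\sigma=\prod\ell^{\nu-1}$, where $\nu$ is the number of columns common to the two rows. The wheel factors show that $D_\sigma$ divides the specialization. Define
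\[
e_\sigma(F)=(F/D_\sigma)\big|_{\text{locus of }\sigma}.
\]
Along the locus, $D_{i,j}$ vanishes to order exactly $\nu-1$ for two consecutive rows, and does not vanish for other pairs of rows. So \eqref{eq:G}, taken for the rows of $\sigma$, is regular there. Its value is $e_\sigma(F_\varphi)$ times a nonzero factor independent of $\varphi$. For a single shape this value defines a current $T_\sigma(z)$ in $\W$.

Let $B=\{0,\ldots,M\}\times\{0,\ldots,N\}$, and put $B'=B\setminus\{(M,N)\}$ and $B''=B\setminus\{(0,0)\}$. Then \eqref{eq:B} is $T_B$ and \eqref{eq:X} is $T_{B'}-T_{B''}$, up to rescaling $z$.

Suppose a shape of a diagram contains a translate of $B$. Suppose also that deleting either the top right cell or the bottom left cell of this translate leaves a shape. We then say that the two resulting diagrams $\sigma'$ and $\sigma''$ are related by a {\it flip}.

\begin{lem}\label{lem:flip}
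{\rm(1)} If $F\in I^{\fgl}$ and a shape of $\sigma$ contains a translate of $B$, then $e_\sigma(F)=0$.

{\rm(2)} If $F,F_0\in I^{\fsl}$ and $\sigma',\sigma''$ are related by a flip, then $e_{\sigma'}(F)e_{\sigma''}(F_0)=e_{\sigma''}(F)e_{\sigma'}(F_0)$.

{\rm(3)} For $s=s_0$ we have $I^{\fsl}\subset I^{\fgl}$.
\end{lem}
\begin{proof}
Let $\tau$ arise from $\tau_0$ by attaching a one-cell shape to another shape. This creates at most one $2\times2$ square. If it creates none, $e_\tau(F)$ is a specialization of $e_{\tau_0}(F)$. If it creates one, $e_\tau(F)$ is a specialization of $e_{\tau_0}(F)/\omega$, for a wheel factor $\omega$ that divides $e_{\tau_0}(F)$. Both statements hold up to a monomial independent of $F$.

Any shape can be grown by such steps from any shape inside it. First lengthen the existing rows, to the right starting with the lowest and to the left starting with the highest. Then add the other rows one at a time. In (2), the same steps apply to $\sigma'$ and $\sigma''$ simultaneously.

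It therefore suffices to prove (1) and (2) for diagrams made of $B$, $B'$ or $B''$ together with single cells $w_1,\ldots,w_m$. Multiply \eqref{eq:B} or \eqref{eq:X} on the left by $T_1(w_1)\cdots T_1(w_m)$ and apply $\varphi$. Each term gives the corresponding $e_\sigma(F_\varphi)$ times an invertible series independent of $\varphi$. This proves (1) and (2).

For (3), take one extra cell $w$ and place the cell $(0,0)$ at $z$. For $s=s_0$ we have $\tilde f(u)/\tilde f(Ku)=\zeta(1/u)/\zeta(Ku)$. So the same computation gives, up to a monomial,
\[
\zeta(Kz/w)\,e_{B'\sqcup w}(F)=\zeta(w/z)\,e_{B''\sqcup w}(F).
\]
The right side vanishes at $w=Kz$. This follows from $\zeta(q)=0$ if $M=N=1$, and from a wheel factor otherwise. As $\zeta$ has a pole at $1$, the function $e_{B'\sqcup w}(F)$ has a double zero at $w=Kz$. Hence $e_B(F)=0$. Thus $T_B$ lies in the ideal generated by \eqref{eq:X}.
\end{proof}

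\subsection{The commuting variety}

Fix $\xi\in(\C^\times)^n$. Let $V=\bigoplus_{a\in\C^\times}V_a$ be a graded space with a basis of degrees $\xi_1,\ldots,\xi_n$, and let $G=\prod_aGL(V_a)$. Let $\cal R$ be the space of pairs $(X,Y)$ of endomorphisms of $V$ that multiply degrees by $p$ and $t$, respectively. Let ${\cal C}\subset\cal R$ be the subscheme $XY=YX$.

We use equivariant Chow groups with complex coefficients and their standard properties \cite{EG,Fu}. The substitution $z_b=\xi_be^{y_b}$ identifies the completion of $R_n$ at $\xi$ with that of $A_G^*({\rm pt})\cong A^G_*({\cal R})$. The constructions below are homogeneous, so they extend to completions.

Given a word, let $X_i$ be $X$ if $c_i=p$ and $Y$ if $c_i=t$. Put $V^i=X_i\cdots X_1V$. A point of $\cal C$ with $V^k=0$ has {\it layers} $Q_i=V^{i-1}/V^i$ and sector $(\dim Q_i)_i$. Its {\it type} is the list of graded dimensions of the $V^i$. For any decreasing list $\bd$ from $\dim V$ to $0$, let $O_\bd\subset\cal C$ be the set of points of type $\bd$. It is open in the closed set $Z_\bd$ of points whose type is componentwise at most $\bd$.

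Define $\Sh_\bd$ by \eqref{eq:Sh} with two changes. Sum only over splittings with the graded dimensions prescribed by $\bd$. Keep only the binomials that vanish at $\xi$, and replace each by its linear part. The omitted factors form a unit, so near $\xi$
\begin{equation}\label{eq:local}
\Sh_\bn(\psi)=\sum_{\bd\text{ of sector }\bn}\Sh_\bd({\rm unit}\cdot\psi).
\end{equation}
The completion of the ideal $\Sh_\bn(R_\bn)\subset R_n$ is thus the sum of the completed images of these $\Sh_\bd$.

\begin{lem}\label{lem:strata}
The variety $O_\bd$ is smooth, and $A_G^*(O_\bd)$ is generated by the Chern classes of the homogeneous components of the layers. For each polynomial $\psi$ in these classes there is a class in $A_*^G(Z_\bd)$ that restricts to $\psi$ on $O_\bd$ and has image $\pm\Sh_\bd(\psi)$ in $A_G^*({\rm pt})$. Such classes span the Chow group of any union of sets $Z_\bd$.
\end{lem}
\begin{proof}
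Fix a flag $V^\bullet$ of dimensions $\bd$, with stabilizer $P\subset G$, and split it. Let ${\cal R}_\bd\subset\cal R$ consist of the pairs that preserve the flag and satisfy $X_iV^{i-1}\subset V^i$. The commutator maps ${\cal R}_\bd$ to the space $\mathfrak n$ of maps of degree $q$ that send each $V^{i-1}$ into $V^i$. Let $Z'$ be its zero scheme, and let $U\subset Z'$ be the open set where every $X_i\colon V^{i-1}\to V^i$ is onto. The map $G\times_PZ'\to Z_\bd$ is proper, and over $O_\bd$ it restricts to $G\times_PU\to O_\bd$.

We build $U$ by extending a pair from $V^i$ to $V^{i-1}$, for $i=k,\ldots,1$. First choose $X_i$ on $Q_i$ in an open subset of a vector space. Then choose the other operator on $Q_i$. The commutation relation is an inhomogeneous linear equation for it, and the linear part is onto because $X_i$ is onto.

Hence the commutator is transverse to zero along $U$. Moreover $U$ is obtained from a point by taking affine bundles and open subsets, equivariantly for the Levi subgroup of $P$. Taking images recovers the flag, so $O_\bd\cong G\times_PU$. This proves the first sentence.

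Multiply the localized Euler class of $\mathfrak n$ on $Z'$ by $\psi$ and push it forward. On $O_\bd$ we obtain $\psi$. In $A_G^*({\rm pt})$ we obtain the symmetrization of
\[
\psi\;e(\mathfrak n)\,e({\cal R}/{\cal R}_\bd)\big/e({\rm Lie}\,G/{\rm Lie}\,P).
\]
These Euler classes are the linear parts of the factors in \eqref{eq:Sh}. The last sentence follows from the localization sequence by induction on $\bd$.
\end{proof}

Let $\sigma$ be a diagram and let $\xi$ be a point of its locus. Take the cells as the basis of $V$. Let $X_\sigma$ move each cell to the right and $Y_\sigma$ move it up, giving $0$ when the neighbour is absent. This is a point of $\cal C$, also written $\sigma$. It is fixed by the torus $H_\sigma\subset G$ that scales each shape separately.

\begin{lem}\label{lem:eval}
Let $Z\subset\cal C$ be closed and $G$-stable, and let $\alpha\in A_*^G(Z)$ have image $F\in A_G^*({\rm pt})$. If $\sigma\notin Z$, then $e_\sigma(F)=0$. If $\sigma$ lies in a smooth $G$-stable open subset $O\subset Z$, then $e_\sigma(F)$ equals $\alpha|_\sigma\in A^*_{H_\sigma}({\rm pt})$ times a nonzero factor independent of $\alpha$.
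\end{lem}
\begin{proof}
Let $H\supset H_\sigma$ be the torus that scales each row separately. Let ${\cal A}\subset\cal R$ consist of the pairs $(X_\sigma,Y)$, where $Y$ has arbitrary entries between vertically adjacent cells and no other entries. This is an $H$-stable affine subspace.

Each $2\times2$ square imposes the equality of two entries. So ${\cal A}\cap\cal C$ is a reduced linear subspace ${\cal A}^0$, whose normal space in $\cal A$ has Euler class equal to the linear form of $D_\sigma$. The $H$-orbit $\Omega\cong H/H_\sigma$ of $\sigma$ is open in ${\cal A}^0$.

Apply the refined Gysin map of ${\cal A}\subset\cal R$ to $\alpha$, and push the result forward to ${\cal A}^0$. We obtain a class $\beta$ such that $F=D_\sigma\beta$ on the rows, up to a unit. Thus $e_\sigma(F)$ is a unit times $\beta|_\Omega$. This is zero if $\sigma\notin Z$.

In the other case, $O\cap\cal A$ equals $\Omega$ as a scheme near $\Omega$. The excess intersection formula gives
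\[
\beta|_\Omega=\alpha|_\sigma\cdot e\bigl({\cal R}/({\rm Tan}_\sigma O+{\rm Tan}_\sigma{\cal A})\bigr).
\]
The $H_\sigma$-fixed part of $\cal R$ consists of the entries between adjacent cells. The vertical entries are tangent to $\cal A$. The horizontal entries can be varied independently by the diagonal torus of $G$, which preserves $O$. So the quotient has no zero weight, and its Euler class is nonzero.
\end{proof}

Order the sectors by $\sum_i(i-1)n_i=\sum_{i\geq1}\dim V^i$, breaking ties in any way. If a diagram $\sigma$ has sector $\bn$, we write $\psi(\sigma)$ for the value of $\psi\in R_\bn$ at the positions of the cells in its layers.

\begin{prop}\label{prop:lead}
{\rm(1)} The space $J^{\fgl}$ does not depend on the order of the letters. In weight $n\leq k$ it equals $S_n$.

{\rm(2)} We have $e_\sigma(\Sh_\bn(\psi))=0$ if $V^k\neq0$ for $\sigma$, or if the sector of $\sigma$ is larger than $\bn$.

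{\rm(3)} If $\sigma$ has sector $\bn$, then $e_\sigma(\Sh_\bn(\psi))=\psi(\sigma)\,e_\sigma(\Sh_\bn(1))$ and $e_\sigma(\Sh_\bn(1))\neq0$.
\end{prop}
\begin{proof}
By \eqref{eq:local} and Lemma \ref{lem:strata}, the completion of $J^{\fgl}$ at any $\xi$ is the completed image of the Chow group of ${\cal C}\cap\{X^MY^N=0\}$. This set does not depend on the order of the letters, and it is all of $\cal C$ if $k\geq n$. An ideal of $R_n$ is determined by its completions, so (1) follows with Lemma \ref{lem:gordon}. Parts (2) and (3) follow from \eqref{eq:local} and Lemmas \ref{lem:strata} and \ref{lem:eval}.
\end{proof}

We next need a converse to (3). For this we use {\it special words} $p^L(pt)^{N'}$ with $L\geq0$. Regard graded bundles on $O_\bd$ as elements of the group ring of $\C^\times$ with coefficients in equivariant $K$-theory. Multiplication by $a\in\C^\times$ then shifts degrees, and $w(a)$ denotes the component of $w$ in degree $a$.

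Let $\pi_i=p$ for odd $i$ and $\pi_i=t$ for even $i$. Put $\kappa_i=\pi_1\cdots\pi_i$ and $w_i=\kappa_i^{-1}[V^{L+i}]$, which is $0$ for $i\geq2N'$. For $i\geq0$ and $1\leq j\leq L$ define
\begin{equation}\label{eq:edges}
\begin{aligned}
o_i&=w_i-w_{i+1}-qw_{i+2}+qw_{i+3},\\
\iota_i&=w_i-\pi_{i+1}w_{i+1}-w_{i+2}+\pi_{i+1}w_{i+3},\\
\rho_j&=[Q_j]-p^{-1}[Q_{j+1}].
\end{aligned}
\end{equation}
These are classes of vector bundles. If ${\cal K}_i$ is the kernel of $X_{L+i+1}$ on $V^{L+i}$, then $\kappa_io_i=[{\cal K}_i/{\cal K}_{i+2}]$. The class $\kappa_i\iota_i$ is the kernel of the surjection $XY\colon Q_{L+i+1}\to Q_{L+i+3}$. The class $\rho_j$ is the kernel of the surjection $X\colon Q_j\to Q_{j+1}$. The classes of the layers are sums of shifts of the $\iota_i$ and $\rho_j$. Directly from \eqref{eq:edges},
\begin{equation}\label{eq:flow}
o_i+o_{i+1}=\iota_i+\pi_{i+1}\iota_{i+1}.
\end{equation}

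We read \eqref{eq:flow} as a conservation law on a directed graph $\Gamma$. Its vertices are $(i,a)$, with {\it level} $i\geq-1$ and $a\in\C^\times$. For $i\geq0$ it has the following edges:
\begin{itemize}
\item $o_i(a)$ joins $(i,a)$ and $(i-1,a)$, and is directed from the even level to the odd one;
\item $\iota_i(a)$ joins $(i,a)$ and $(i-1,\pi_ia)$, and is directed from the odd level to the even one.
\end{itemize}
Along a directed path, $a$ is multiplied by $p$ or $t^{-1}$ at every second step, so $\Gamma$ is acyclic. A {\it thread} is a directed path from level $-1$ to level $-1$ that does not meet this level in between.

For each vertex $(2j,a)$ of a thread, mark the cells at $a,qa,\ldots,q^ja$. From one such diagonal to the next, the lowest and the highest marked cell each move one step right or one step down. So the marked cells form a shape. We lengthen each of its rows by $L$ cells on the left, and call the result the shape of the thread.

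For this shape, $V^L$ is spanned by the marked cells. Hence $w_i(a)$ has rank $1$ if both $a$ and $\kappa_ia$ are marked, and rank $0$ otherwise. Substitution in \eqref{eq:edges} shows that the $o_i$ and $\iota_i$ count exactly the edges of the thread, and that all $\rho_j$ vanish. A {\it short row}, of length $j\leq L$, contributes only to $\rho_j$. A diagram made of shapes of threads and short rows is called {\it standard}.

A {\it network} $\Xi$ is a finite acyclic directed graph in which edges may have free ends and each vertex has as many incoming as outgoing edges. Attach a variable $y_e$ to each edge and set
\[
\C[\Xi]=\C[y_e]\Big/\Bigl(\prod_{e\text{ into }v}(u-y_e)=\prod_{e\text{ out of }v}(u-y_e)\text{ identically in }u,\text{ for every vertex }v\Bigr).
\]
A {\it routing} matches the incoming with the outgoing edges at each vertex. It decomposes $\Xi$ into paths, and defines the linear subspace on which $y_e$ is constant along each path.

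Treating the vertices in order presents $\C[\Xi]$ as a tower of splitting algebras. So it is free over the polynomial ring in the variables of the edges with a free tail, and its rank is the number of routings. A generic fibre contains one distinct point for each routing. Therefore:
\begin{equation}\label{eq:net}
\text{$\C[\Xi]$ is Cohen--Macaulay and reduced, and its components are the subspaces of the routings.}
\end{equation}

\begin{prop}\label{prop:flat}
For a special word, suppose that $\psi\in R_\bn$ vanishes on all standard diagrams of sector $\bn$. Then $\Sh_\bn(\psi)\in\sum_{{\mathbf m}<\bn}\Sh_{\mathbf m}(R_{\mathbf m})$.
\end{prop}
\begin{proof}
The assertion is membership in an ideal, so we may complete at a point $\xi$. Fix $\bd$ of sector $\bn$ with $O_\bd\neq\emptyset$. Form a network $\Xi$ by taking each edge of $\Gamma$ with multiplicity equal to the rank of its bundle, leaving the ends at level $-1$ free. Add isolated edges for the $\rho_j$.

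By Lemma \ref{lem:strata} and \eqref{eq:flow}, $A_G^*(O_\bd)$ is a quotient of the ring of invariants of $\C[\Xi]$ under permutations of parallel edges. Each routing gives a standard diagram in $O_\bd$. Restriction to this point is restriction to the subspace of the routing. By \eqref{eq:net}, the class of ${\rm unit}\cdot\psi$ on $O_\bd$ is zero.

The corresponding class on $Z_\bd$ therefore comes from $Z_\bd\setminus O_\bd=\bigcup_{\bd'<\bd}Z_{\bd'}$. This is also true when $O_\bd$ is empty. Now apply the last sentence of Lemma \ref{lem:strata}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}

The diagram $B$ has $X^MY^N\neq0$. By Proposition \ref{prop:lead} (2), the current $T_B$ acts as zero. Hence $J^{\fgl}\subset I^{\fgl}$.

For the converse, assume $M\geq N$; otherwise exchange the roles of $p$ and $t$ in the special words. By Proposition \ref{prop:lead} (1) we may take the word $p^L(pt)^N$, where $L=M-N$. Let $F\in I^{\fgl}$ have weight $n$. Prolong the word to $p^L(pt)^{N'}$ with $N'\geq\max(n,N)$. For this longer word we can write $F=\sum_{{\mathbf m}\leq\bn}\Sh_{\mathbf m}(\psi_{\mathbf m})$. We argue by induction on $\bn$.

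If $n_i=0$ for all $i>M+N$, then $\Sh_\bn(\psi_\bn)$ belongs to $J^{\fgl}\subset I^{\fgl}$, and we subtract it.

Otherwise every diagram $\sigma$ of sector $\bn$ has $X^MY^N\neq0$. By convexity it contains a translate of $B$, so $e_\sigma(F)=0$ by Lemma \ref{lem:flip} (1). Proposition \ref{prop:lead} gives $\psi_\bn(\sigma)=0$. Proposition \ref{prop:flat} then rewrites $\Sh_\bn(\psi_\bn)$ in smaller sectors.

In both cases the induction hypothesis applies. So $F\in J^{\fgl}$.~$\Box$

\medskip
The argument also shows, for any $s$, that $I^{\fgl}\subset J^{\fgl}$ and that $e_B$ vanishes on $J^{\fgl}$. We use these facts below with $s=s_0$.

\subsection{Proof of Theorem \ref{thm:main} (2)}

Now $s=s_0$. We first check that the new relation holds.

\begin{lem}\label{lem:holds}
We have $J^{\fsl}\subset I^{\fsl}$.
\end{lem}
\begin{proof}
We claim that $1*F-F*1\in J^{\fgl}$ for $F\in J^{\fsl}$, where $1\in R_1$. The space $J^{\fsl}$ is spanned by the Taylor coefficients, in formal parameters $\eta_i(m)$, of products $E_1*\cdots*E_k$. Here
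\[
E_i=\prod_{a<b}\epsilon_{c_i}(z_b/z_a)\prod_a\chi_i(z_a),\qquad \chi_i(z)=\exp\sum_{m\neq0}\eta_i(m)z^m,\qquad \prod_i\frac{\chi_i(K_iz)}{\chi_i(K_{i-1}z)}=1.
\]
Define $g_0=1$ and $g_i(c_iz)=g_{i-1}(z)\chi_i(c_iz)/\chi_i(z)$, so that $g_k=1$. For $c=p,t$ we have the identity
\[
\zeta(u)\epsilon_c(u/c)=\zeta(c/u)\epsilon_c(u).
\]
At $z_2=c_iz_1$ only two terms of $g_{i-1}*E_i-E_i*g_i$ survive, and they cancel by this identity. So this difference is divisible by $\prod_{a<b}\epsilon_{c_i}(z_b/z_a)$. Inserting it in place of $E_i$ and summing over $i$ proves the claim.

For $F\in S_n$, let $G_\sigma[F]$ be the right side of \eqref{eq:G} on the locus of a shape $\sigma$. We evaluate
\[
1*F=\sum_aF(\ldots,\widehat{z_a},\ldots)\prod_{b\neq a}\zeta(z_b/z_a)
\]
on the rows of $B$. Since $\zeta(1/p)=0$, only terms in which $z_a$ is the first cell of a row survive. Let $\ell_j$ be the binomial joining rows $j-1$ and $j$, so that $D_B=\prod_j\ell_j^M$.

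Suppose $z_a$ is in row $j$. The wheel factors of $F$ give $\ell_i^M$ for $i\neq j+1$. If $j<N$ they also give $\ell_{j+1}^{M-1}$, and the zero of $\zeta$ at $q$ gives one more $\ell_{j+1}$. If $j\geq1$, the zero of $\zeta$ at $1/t$ gives an extra $\ell_j$, so the term does not contribute. The term $j=0$ gives
\[
G_B[1*F]=\alpha\,G_{B''}[F]
\]
with a constant $\alpha\neq0$.

Inverting all variables reverses the shuffle product. It also commutes with \eqref{eq:G}, turning each shape by a half turn. Hence $G_B[F*1]=\alpha\,G_{B'}[F]$ with the same $\alpha$. For $F\in J^{\fsl}$ the claim now gives $G_{B'}[F]=G_{B''}[F]$. So \eqref{eq:X} acts as zero.
\end{proof}

For the reverse inclusion, we first treat $M\geq N$ and the word $p^L(pt)^N$ with $L=M-N$. Threads then use only the levels up to $2N-1$.

The levels $2N-3$, $2N-2$, $2N-1$ of $\Gamma$ form subdivided square grids. From $(2N-2,a)$ one reaches $(2N-2,pa)$ through level $2N-1$, and $(2N-2,a/t)$ through level $2N-3$. Exchanging two consecutive steps of these two kinds changes the shape by a flip. The rectangle in question has its top right cell at $q^Na/t$ and its bottom left cell at $p^{-L}a/t$. Such an exchange does not change the sector.

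We call certain edges {\it recorded}. In all cases, each short row counts as an isolated recorded edge.
\begin{itemize}
\item If $N\geq2$, the edges $o_i$ and $\iota_i$ with $i\leq2N-3$ are recorded. These are the edges outside the grids. A {\it system} is a family of threads and short rows.
\item If $N=1$, a {\it system} is a family of short rows and of paths from level $-1$ to level $-1$. We allow a path to pass through this level, or to have length zero. We attach an extra edge before its initial vertex $(-1,\alpha_a)$ and another after its final vertex $(-1,\beta_a)$. These extra edges are recorded.
\end{itemize}
For $N=1$, a nonempty path defines a shape by the same marking rule. Its layers are the unions of the layers of its threads. In both cases the recorded edges determine the sector, since they determine the total displacement inside the grids.

\begin{lem}\label{lem:descent}
Suppose that $\psi\in R_\bn$ takes equal values on systems related by a flip. Consider the systems of sector $\bn$, with a fixed number of paths if $N=1$. On these systems $\psi$ agrees with a Laurent polynomial $\Phi$ in the positions of the recorded edges, symmetric in each family of edges.

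If $N=1$ and $\psi$ vanishes on the systems that contain a path of length zero, then $\Phi$ can be chosen divisible by $\prod_{a,b}(\alpha_a-\beta_b)$.
\end{lem}

The proof is in Appendix \ref{app:B}.

\begin{lem}\label{lem:sl}
If $\psi\in R_\bn$ takes equal values on systems related by a flip, then it agrees with an element of $R'_\bn$ on all standard diagrams of sector $\bn$.
\end{lem}
\begin{proof}
Consider a combination of the $[Q_i]$ with coefficients in $\Z[p^{\pm1},t^{\pm1}]$. By \eqref{eq:Rprime}, its power sums lie in $R'_\bn$ if it vanishes under the substitution $[Q_i]\mapsto K_i-K_{i-1}$. This substitution sends $w_i$ to $K\kappa_i^{-1}-K_L$ for $i\leq2N$. So it kills $\rho_j$, and it kills $o_i$ and $\iota_i$ for $i\leq2N-3$. For $N\geq2$ the assertion now follows from Lemma \ref{lem:descent}.

Let $N=1$. The substitution kills $o_0-t\iota_0$, so $P_m(\beta)-P_m(\alpha)\in R'_\bn$ for all $m\neq0$. The ratio $\prod_a\beta_a/\alpha_a$ is constant on the sector.

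We use a fact about supersymmetric polynomials (cf.\ Ref.~\cite{SeV}): for $j$ paths, every doubly symmetric multiple of $\prod_{a,b}(\alpha_a-\beta_b)$ is a polynomial in these differences and this ratio. To see it, write $P_m(\beta)$ as $P_m(\alpha)$ plus a difference. This reduces us to $g(\alpha)\prod_{a,b}(\alpha_a-\beta_b)$ with $g\in R_j$. Up to a factor $j!$, this is the sum of the residues at the points $\alpha_b$ of
\[
g(v_1,\ldots,v_j)\prod_{a\neq b}(v_a-v_b)\prod_{a,b}\frac{v_a-\beta_b}{v_a-\alpha_b}.
\]
Computing the residues at $0$ and $\infty$ instead gives a polynomial of the required form.

We now proceed by induction on $j\geq0$. Suppose that $\psi$ vanishes on the systems with fewer than $j$ nonempty paths. By Lemma \ref{lem:descent} and the fact just proved, $\psi$ agrees with an element of $R'_\bn$ on the systems of $j$ possibly empty paths. This element is invariant under flips. Subtract it and pass to $j+1$. The process ends when $j$ is the number of threads in the sector.
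\end{proof}

\noindent{\it End of the proof.}~Let $F\in I^{\fsl}$. By Lemma \ref{lem:flip} (3) and part (1), we can write $F=\sum_{{\mathbf m}\leq\bn}\Sh_{\mathbf m}(\psi_{\mathbf m})$. Apply Lemma \ref{lem:flip} (2) to $F$ and $F_0=\Sh_\bn(1)$, which lies in $I^{\fsl}$ by Lemma \ref{lem:holds}. Proposition \ref{prop:lead} then shows that $\psi_\bn$ takes equal values on systems related by a flip.

Let $\psi'\in R'_\bn$ be given by Lemma \ref{lem:sl}. By Proposition \ref{prop:flat}, the element $F-\Sh_\bn(\psi')$ of $I^{\fsl}$ can be written using smaller sectors only. Induction gives $F\in J^{\fsl}$.

This proves (2) for the word $p^{M-N}(pt)^N$ when $M\geq N$. Exchanging $p$ with $t$, and transposing the shapes of threads, proves it for $t^{N-M}(tp)^M$ when $N\geq M$. In particular, the words $pt$ and $tp$ have the same space $J^{\fsl}$.

Finally, consider two adjacent distinct letters $c_i,c_{i+1}$ in any word. Since $K_{i+1}^m\neq K_{i-1}^m$, every vector $\eta$ in \eqref{eq:Rprime} is the sum of two solutions of the same constraint, one supported on $\{i,i+1\}$ and one with $\eta_i=\eta_{i+1}$. Those of the first kind generate the algebra $R'$ of the two-letter word. Those of the second kind are symmetric in the union of the two layers, and do not depend on the order of the two letters.

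By associativity of the shuffle product, $J^{\fsl}$ depends on these two letters only through the space $J^{\fsl}$ of the two-letter word. So $J^{\fsl}$ is unchanged when they are exchanged. This proves (2) for every word.~$\Box$

\medskip
\begin{proof}[Proof of Corollary \ref{cor}]
Fix a weight $n$. Choose $M',N'\geq n$ with $M'+N'(r-1)\neq s$. By Theorem \ref{thm:main} (1), the $\fgl(M'|N')$ realization is faithful in weight $n$. All the quadratic relations hold there \cite{K3}, so those of weight $n$ hold in $\W$.

Now take $n=|B|$. Proposition \ref{prop:lead} (3) shows that $T_B$ acts nontrivially in this realization. So $T_B\neq0$ in $\W$. By the proof of Lemma \ref{lem:flip} (3), the current \eqref{eq:X} is nonzero too.
\end{proof}

\section{Conclusion and Discussion}\label{sec:4}

For irrational $r$ we have found all relations among the $W$-currents of $\fsl(M|N)$ and $\fgl(M|N)$. They are generated by the quadratic relations \eqref{eq:R} and one further current, of weight $(M+1)(N+1)-1$ and $(M+1)(N+1)$ respectively. The quotient of $\W$ by this current acts faithfully for every Dynkin diagram. So the algebras of operators themselves, and not only some of their relations, are independent of the diagram. For $\fsl(2|1)$ the complete presentation consists of \eqref{eq:R} and \eqref{eq:21}, and is still quadratic.

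Two cases are not covered. The first is rational $r$, where the answer can change. For $r=2$, for example, $p=t$ and one has $T_{M+N+1}(z)=0$.

The second is the corner algebra built from Fock modules of all three kinds \cite{HMNW,K3}. There we expect the kernel to be generated by a current attached to a three-dimensional box. We have not proved this. Our argument describes the correlation functions by a support condition on two commuting matrices, and the third kind of Fock module does not give a condition of this form.

\appendix
\section{Proof of Lemma \ref{lem:gordon}}\label{app:A}

For a partition $\lambda$ of $n$, let $F_\lambda$ be the specialization of $F\in S_n$ to strings of lengths $\lambda_1,\lambda_2,\ldots$ with centres $z_1,z_2,\ldots$. Suppose that $F_\nu=0$ for all $\nu>\lambda$ in the lexicographic order.

Specialize the strings in order of decreasing length. Once the $a$-th string is formed, the result is divisible by its wheel factors in every remaining variable. It is also divisible by its end factors, because lengthening this string leads to a partition greater than $\lambda$. Hence
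\[
F_\lambda=g\prod_{a<b}D_{\lambda_a,\lambda_b}(z_b/z_a),
\]
where $g$ is a Laurent polynomial, symmetric in the centres of strings of equal length.

Let $\bn$ be the conjugate partition of $\lambda$. A term of $\Sh_\bn(\psi)$ vanishes on a string unless the indices $i$ of the sets $A_i$ increase strictly along it. So $\Sh_\bn(\psi)_\nu=0$ unless $\lambda$ dominates $\nu$. For $\nu=\lambda$ only one term survives, the one that puts the $i$-th cell of each string in $A_i$.

If $w$ lies in $A_i$ and $(b_1,\ldots,b_j)$ is a string with centre $z$ and $j\geq i$, then
\[
\prod_{a<i}\zeta(w/b_a)\cdot\epsilon_p(b_i/w)\cdot\prod_{a>i}\zeta(b_a/w)=D_{1,j}(z/w).
\]
So the surviving term is a nonzero constant times $\psi\prod_{a<b}D_{\lambda_a,\lambda_b}$. The element $P_m(z_{A_i})-p^{-m}P_m(z_{A_{i+1}})$ specializes to a nonzero multiple of the $m$-th power sum of the centres of the strings of length $i$. Hence we can choose $\psi$ so that $\Sh_\bn(\psi)_\lambda=F_\lambda$.

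Subtract, and continue with the next smaller partition. After $\lambda=(1^n)$ the remainder is zero.~$\Box$

\section{Proof of Lemma \ref{lem:descent}}\label{app:B}

The proof is a Newton interpolation, in an order similar to the elimination orderings of chordal bipartite graphs.

\medskip\noindent{\bf Reduction to a local statement.}
Let $\cal O$ be the ring of Laurent polynomials in the positions of the recorded edges, symmetric in each family. There are finitely many combinatorial types of systems, and every path contains a recorded edge. So the functions on their loci form a finite $\cal O$-module. It is therefore enough to prove the lemma after completion at each point of ${\rm Spec}\,\cal O$.

Fix such a point. Label its recorded edges by a set $\cal E$, with local coordinates $y_e$. From now on a system $\Sigma$ uses each labelled edge exactly once. It defines the subspace $L_\Sigma\subset\C^{\cal E}$ on which $y_e$ is constant along its paths, and $\psi$ gives a series $\psi_\Sigma$ on $L_\Sigma$. We seek one series $\Phi(y)$ that restricts to every $\psi_\Sigma$. Averaging over relabellings then makes it symmetric. We may treat each homogeneous degree separately.

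A recorded edge that enters a grid is an {\it inlet}, and one that leaves a grid is an {\it outlet}. Each is located at a vertex of level $2N-3$. A system joins each inlet to an outlet by a path in the grid, called a {\it stretch}.

We allow a set of inlet--outlet pairs to be {\it frozen}. This means that we consider only systems that join these pairs. The edges of such a system form a network, in which we replace each frozen stretch by a private connection that meets nothing else. Every routing of this network is again such a system, up to the choice of the frozen stretches. Call a family $(\psi_\Sigma)$ {\it regular} if it has two properties:
\begin{itemize}
\item[(a)] $\psi_\Sigma$ depends only on $L_\Sigma$;
\item[(b)] for each network $\Xi$ of a system, the $\psi_\Sigma$ for its routings come from one element of $\C[\Xi]$.
\end{itemize}
Our family is regular with nothing frozen. Property (a) holds because two stretches with the same ends are connected by flips. Property (b) holds because the layers are expressed through the edges.

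Separating the paths of a routing at some vertices replaces $\C[\Xi]$ by a quotient. So (b) persists for the separated network. In particular, a regular family stays regular when a further pair is frozen.

We prove that every regular family comes from one polynomial $\Phi(y)$, by induction on the number of unfrozen inlets. If there are none, there is only one network, and (b) is the assertion.

\medskip\noindent{\bf The order of elimination.}
Choose a grid that contains an unfrozen inlet. For a suitable $a_0$, give its vertices $(i,a_0p^lt^{-h})$ the coordinates
\[
(l,h+\tfrac12),\qquad(l,h),\qquad(l+\tfrac12,h)\qquad\text{for }i=2N-3,\ 2N-2,\ 2N-1.
\]
Write $z\leq w$ if $w$ can be reached from $z$ in the grid. This is the coordinatewise order, except that two distinct vertices with the same half-integer coordinate are incomparable. Any two vertices have a least upper bound. If they are incomparable, it is the coordinatewise maximum of the first integer vertices reached from them.

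Let $\preceq$ be the lexicographic order of the coordinates. Choose an unfrozen inlet $v$ of this grid that is maximal for $\preceq$. List the unfrozen outlets $w_1,w_2,\ldots$ with $w_i\geq v$ in order of increasing second coordinate. Those located at $v$ come first. We need two facts.

(i) {\it If $z\preceq v$, $z\leq w_i$ and $i<j$, then $z\leq w_j$.} If $w_i$ is located at $v$, this is transitivity. Otherwise both coordinates of $z$ are at most those of $w_j$. The exceptional case would force $z=w_i\succ v$, which is excluded.

(ii) {\it If $v$ is joined to $w_j$, then $v,w_1,\ldots,w_{j-1}$ lie on different paths.} Along a path, the coordinates never decrease, and they change between an outlet and any later inlet. So no unfrozen inlet can follow $v$ or any $w_i$ on its path. The stretches in question are distinct, and each is the last unfrozen stretch of its path.

\medskip\noindent{\bf Interpolation.}
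Put $\delta_i=y_v-y_{w_i}$. Suppose, after earlier subtractions, that the family vanishes on the systems that join $v$ to some $w_i$ with $i<j$. Freeze the pair $(v,w_j)$. We claim that $\psi$ is then divisible by $\delta_1\cdots\delta_{j-1}$ in every $\C[\Xi]$.

Granting this, the quotient is a regular family, so by induction it comes from a polynomial $\Phi_j$. Subtracting $\Phi_j\delta_1\cdots\delta_{j-1}$ makes the family vanish also when $v$ is joined to $w_j$. After the last $j$ the family is zero, as required.

We prove the claim. By (ii), the $\delta_i$ are nonzero on every component of ${\rm Spec}\,\C[\Xi]$, and no prime of height one contains two of them. By \eqref{eq:net}, it suffices to prove divisibility by $\delta_i$ at each prime $\mathfrak p$ of height one containing it.

Such a prime is a hyperplane in the subspace of some routing $\Sigma$. On it, the parameters of the path $\theta$ through $v$ and of the path $\theta'$ through $w_i$ coincide, while all others are generic. The routings whose subspaces contain this hyperplane arise by exchanging $\theta$ and $\theta'$ at common vertices. Let $\Xi_0$ be obtained from $\Sigma$ by separating all paths, except for keeping these meetings of $\theta$ and $\theta'$. By \eqref{eq:net}, the rings $\C[\Xi]$ and $\C[\Xi_0]$ have the same localization at $\mathfrak p$. So it is enough to show $\psi\in\delta_i\C[\Xi_0]$.

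Consider the stretch of $\theta'$ that ends at $w_i$. Let $z$ be its last vertex that lies on $\theta$, or its first vertex if there is none. In the first case $z$ precedes $v$ on $\theta$. In the second case it is the location of an unfrozen inlet. In both cases $z\preceq v$, so $z\leq w_j$ by (i). The least upper bound $z^*$ of $z$ and $v$ thus satisfies $z^*\leq w_i$ and $z^*\leq w_j$.

Unfreeze $(v,w_j)$ and let its stretch pass through $z^*$. Reroute $\theta'$ from $z$ to $w_i$ through $z^*$ as well. Keep only the meetings of $\Xi_0$ and the new meeting at $z^*$. This gives a network $\Xi_1$ on which (b) holds.

The two routings at $z^*$ give two quotients of $\C[\Xi_1]$. One is $\C[\Xi_0]$, and by (a) our family there is unchanged. In the other, every routing joins $v$ to $w_i$, so $\psi$ is zero there by \eqref{eq:net}. Setting the four variables at $z^*$ equal gives a common quotient of these two rings, namely $\C[\Xi_0]/(\delta_i)$. Hence $\psi\in\delta_i\C[\Xi_0]$, which proves the claim.

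\medskip\noindent{\bf The last assertion.}
We carry one more statement through the same induction. Suppose the family vanishes whenever an unfrozen stretch has length zero. Then $\Phi$ can be chosen divisible by $\prod(y_{v'}-y_{w'})$, taken over all pairs of an unfrozen inlet $v'$ and an unfrozen outlet $w'$ at the same vertex.

For the outlets $w_j$ located at $v$, there is nothing to subtract. For every later $j$, the product $\delta_1\cdots\delta_{j-1}$ contains all the required factors that involve $v$. No unfrozen inlet is located at $w_j$, because $w_j\succ v$. The quotient family again vanishes whenever an unfrozen stretch has length zero, so $\Phi_j$ supplies the remaining factors.

For $N=1$ and nothing frozen, this product is a unit times $\prod_{a,b}(\alpha_a-\beta_b)$. The proof is complete.~$\Box$

\end{document}
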